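\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\ca{\mathfrak{a}}
\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\z{\zeta}
\newcommand\SL{\mathrm{SL}}
\newcommand\oh{\mathrm{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\EE{\mathcal{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\Pt{\mathcal{P}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic lifts of automorphic forms in holomorphic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
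We give a necessary and sufficient condition for a holomorphic family
of antiholomorphic automorphic forms to be the image under
$2iy^p\partial_{\bar z}$ of a holomorphic family of harmonic forms. It
applies to all cofinite Fuchsian groups, complex weights, and parameter
spaces of any dimension. The obstruction at the cusps disappears if we
allow growth that exceeds exponential growth by an arbitrarily small
margin.
\end{abstract}
\maketitle

\section{Introduction}
The operator $\xi_p=2iy^p\partial_{\bar z}$ sends harmonic automorphic
forms of weight $p$ to antiholomorphic automorphic forms of weight
$2-p$. If $\xi_pH=F$, then $H$ is called a \emph{harmonic lift} of $F$.
Both forms may grow exponentially at the cusps, and may have
singularities of finite order in the upper half-plane $\uhp$.

For a single form the existence of lifts is well understood. Bruinier
and Funke \cite[Theorem 3.7]{BF} derive it from the Dolbeault resolution
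and Serre duality. Poincar\'e series are used by Bringmann and Ono
\cite{BO}, and for forms with poles by Bringmann and Kane \cite{BK}.
Bruggeman, Choie and Diamantis \cite[Theorem C]{BCD} relate the question
to Eichler cohomology, for all cofinite groups with cusps.

For families the best result known to us is that of Bruggeman
\cite[Theorem 4.5]{Br}. If $F$ is the conjugate of a meromorphic modular
form of even weight for $\SL_2(\ZZ)$, then $r\mapsto\bar\eta^{-2r}F$ has
a holomorphic family of lifts on $\CC\smallsetminus[12M,\infty)$ for all
large $M$. His proof uses spectral perturbation theory. In
\cite[\S4.5.4]{Br} he expects a similar theorem for all cofinite groups
with cusps, and names cocompact groups and parameter spaces of dimension
larger than one as the hard cases.

Our purpose is to treat all these cases, and to find exactly which
families can be lifted.

Let $\Gm\subset\SL_2(\RR)$ be a cofinite discrete group, let
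$S\subset\uhp$ consist of finitely many orbits, and let $T$ be any
connected complex manifold. We consider a non-zero holomorphic family
$t\mapsto F_t$ on $T$ of antiholomorphic forms of weight $2-p(t)\in\CC$,
with multiplier system $v_t$ and with poles only in $S$. At each cusp
$\ca$ it has an expansion
\[ F_t^\ca(z)=\sum_{n\geq\mu}a_n^\ca(t)\,e^{2\pi i(L_\ca(t)-n)\bar z} \]
with holomorphic functions $a_n^\ca$ and $L_\ca$ on $T$
(Lemma~\ref{lem-exp}). We put $E_p(w)=\int_1^\infty u^{-p}e^{-wu}\,du$,
and fix $t_0\in T$.

\begin{thm}\label{thmA}
If $\Gm$ is cocompact, assume that $S\neq\emptyset$. The following
statements are equivalent.
\begin{enumerate}
\item[a)] There is a holomorphic family on $T$ of harmonic lifts of the
$F_t$, with singularities only in $S$.
\item[b)] For each cusp $\ca$ and all large $n$, the germ at $t_0$ of
$a_n^\ca\,E_p\bigl(4\pi(n-L_\ca)\bigr)$ extends holomorphically to $T$.
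\end{enumerate}
Unless $p$ is a constant in $\QQ\smallsetminus\ZZ_{\geq1}$, they are
also equivalent to:
\begin{enumerate}
\item[c)] For each cusp $\ca$ and all large $n$ with
$a_n^\ca\not\equiv0$, the function $n-L_\ca$ has a holomorphic logarithm
on $T$.
\end{enumerate}
\end{thm}

Statement b) holds whenever the $L_\ca$ omit a half-line $[M,\infty)$.
This is the expected generalization, in any number of parameters. For
cocompact groups b) is empty, so the lifts exist on the whole parameter
space. For the modular group we obtain all possible domains.

\begin{thm}\label{thmB}
Let $F\neq0$ be the conjugate of a meromorphic modular form of even
weight for $\SL_2(\ZZ)$, with trivial multiplier system. The family
$r\mapsto\bar\eta^{-2r}F$ has a holomorphic family of harmonic lifts on
a connected open set $U\subset\CC$ if and only if, for all large
integers $n$, the points $12n$ and $\infty$ lie in the same component of
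$\PP^1(\CC)\smallsetminus U$. In particular, there is no entire family
of lifts.
\end{thm}

So the branching met in \cite{Br} cannot be avoided by another choice of
the lifts. Exponential growth is exactly the threshold at which it
occurs:

\begin{thm}\label{thmC}
In the situation of Theorem~\ref{thmA}, let $\omega$ be any positive
function with $\omega(y)\to\infty$ as $y\to\infty$. If growth
$\oh(e^{y\omega(y)})$ at the cusps is allowed, then there always is a
holomorphic family of harmonic lifts on all of $T$.
\end{thm}

A second obstruction appears if the poles move with $t$. It is present
even on small parameter sets.

\begin{thm}\label{thmD}
Let $\Gm$ have cusps, and let $F$ be a family with a moving pole. It has
a holomorphic family of harmonic lifts if and only if statement
{\rm b)} holds, the weight $p$ is a constant $-k$ with
$k\in\ZZ_{\geq0}$, and at each moving pole $\z$ the Laurent series of
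$F_t$ has no terms $(\bar z-\bar\z)^{-j}$ with $1\leq j\leq k+1$.
\end{thm}

These results follow from the more general Theorem~\ref{thm-main}, which
also covers irreducible vector-valued multiplier systems on Stein
parameter spaces.

Section~\ref{sect-af} contains the definitions. In
Section~\ref{sect-loc} we solve the equation $\xi_pH=F$ near the cusps
and near the poles, and find both obstructions.
Section~\ref{sect-fam} glues the local solutions by a relative version
of the argument of Bruinier and Funke. No spectral theory is needed. In
\S\ref{sect-rem} we give the criterion for cocompact groups when no
poles are allowed, and show that irreducibility cannot be omitted.
Section~\ref{sect-eta} returns to the powers of the eta-function.

\section{Automorphic forms}\label{sect-af}
Let $\Gm$ be cofinite, with $-I\in\Gm$. By $X$ we denote the compact
Riemann surface obtained by adding the cusps, if any, to
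$\Gm\backslash\uhp$, and by $g$ its genus. We write $z=x+iy$ and
$q=e^{2\pi iz}$. Forms take values in $V=\CC^m$. The introduction
concerns $m=1$.

\subsection{Harmonic and antiholomorphic forms}
We take $\arg(cz+d)\in(-\pi,\pi]$ and $\arg(c\bar z+d)=-\arg(cz+d)$. A
\emph{multiplier system} of weight $p\in\CC$ is a map
$v:\Gm\to\mathrm{GL}(V)$ such that $j(\gm,z)=v(\gm)(cz+d)^p$ satisfies
$j(\gm\delta,z)=j(\gm,\delta z)j(\delta,z)$ and $j(-I,z)=1$. Here
$(c,d)$ is the bottom row of $\gm$. It is \emph{irreducible} if only $0$
and $V$ are stable under all $v(\gm)$. We call $H$, respectively $F$,
\emph{invariant} if
\[ H(\gm z)=v(\gm)(cz+d)^pH(z),\qquad
F(\gm z)=v(\gm)(c\bar z+d)^{2-p}F(z). \]
The operator $\xi_p$ intertwines the corresponding actions of $\Gm$. The
Laplacian of weight $p$ is $2iy^{2-p}\partial_z\xi_p$, so $H$ is
$p$-harmonic precisely if $\xi_pH$ is antiholomorphic.

For each cusp $\ca\in X$ we choose $\sigma_\ca\in\SL_2(\RR)$ such that
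$\sigma_\ca\infty$ represents $\ca$ and has stabilizer generated by $-I$
and $\pi_\ca=\sigma_\ca\left(\begin{smallmatrix}1&1\\0&1
\end{smallmatrix}\right)\sigma_\ca^{-1}$. With the bottom row $(c,d)$ of
$\sigma_\ca$ we put
\[ H^\ca(z)=(cz+d)^{-p}H(\sigma_\ca z),\qquad
F^\ca(z)=(c\bar z+d)^{p-2}F(\sigma_\ca z). \]
Both functions are multiplied by $v(\pi_\ca)$ under $z\mapsto z+1$, and
$\xi_pH^\ca=(\xi_pH)^\ca$. We use the growth conditions of \cite{Br}:
\begin{align}
H^\ca(z)&=\oh(e^{Ay})&&\text{as }y\to\infty,\ 0\leq x\leq1,
\label{gr-cusp}\\
H(z)&=\oh(|z-\z|^{-A})&&\text{as }z\to\z\in\uhp,\label{gr-int}
\end{align}
for some $A>0$, and similarly for $F$.

\subsection{Families}
A \emph{type} is a triple $(p,v,L)$, where $v$ is a multiplier system of
weight $p$, and $L=(L_\ca)$ consists of matrices, the \emph{exponents},
with $e^{2\pi iL_\ca}=v(\pi_\ca)$. We fix a family of types on a
connected complex manifold $T$, with $p(t)$, $v_t(\gm)$ and $L_\ca(t)$
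holomorphic in $t$. We often omit $t$ from the notation.

\begin{defn}
A \emph{singular set} is a $\Gm$-invariant set
$\Sigma\subset T\times\uhp$ such that:
\begin{enumerate}
\item $\Sigma^*=\{(t,\bar z):(t,z)\in\Sigma\}$ is empty or a closed
analytic hypersurface in $T\times\uhp^-$, where $\uhp^-$ is the lower
half-plane;
\item the fibers $\Sigma_t\subset\uhp$ are discrete;
\item for each compact $W\subset T$ there is $Y$ such that
$\sigma_\ca z\notin\Sigma_t$ for $t\in W$, $y\geq Y$ and all cusps
$\ca$.
\end{enumerate}
We put $S=\bigcap_t\Sigma_t$, and call the points of
$\Sigma_t\smallsetminus S$ \emph{moving}.
\end{defn}
In Theorems \ref{thmA}--\ref{thmC} we have $\Sigma=T\times S$.

\begin{defn}
A \emph{family of antiholomorphic forms} is a function $F_t(z)$ on
$(T\times\uhp)\smallsetminus\Sigma$, holomorphic in $t$ and
antiholomorphic in $z$, such that each $F_t$ is invariant and satisfies
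\eqref{gr-cusp} at the cusps and \eqref{gr-int} at the points of
$\Sigma_t$.

A \emph{lift} of $F$ on an open set $\Omega\subset T\times\uhp$ is a
function $h$ on $\Omega\smallsetminus\Sigma$, holomorphic in $t$ and
smooth in $z$, with $\xi_{p(t)}h_t=F_t$. A \emph{holomorphic family of
harmonic lifts} is an invariant lift $H$ on $T\times\uhp$ such that each
$H_t$ satisfies \eqref{gr-cusp} and \eqref{gr-int}.
\end{defn}
No uniformity in $t$ is required in the growth conditions.

By Hartogs' theorem on separate holomorphy, $F_t(\bar\tau)$ is
holomorphic in $(t,\tau)\notin\Sigma^*$, and two lifts differ by a
holomorphic function of $(t,z)\notin\Sigma$. In terms of the holomorphic
function
\be\label{K} K(t,z,\tau)=\frac1{2i}\Bigl(\frac{z-\tau}{2i}\Bigr)^{-p(t)}
F_t(\bar\tau)\qquad(z\in\uhp,\ \tau\in\uhp^-) \ee
the equation for a lift is $\partial_{\bar z}h=K(t,z,\bar z)$. Away from
$\Sigma$ it has the local solution $\int_{\tau_0}^{\bar z}K\,d\tau$. So
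all lifts are real-analytic in $(t,z)$.

\subsection{Expansions}
We use the following consequence of Baire's theorem and the identity
theorem several times.
\begin{enumerate}
\item[(B)] Let $f_1,f_2,\ldots$ be holomorphic on a connected manifold.
If at each point almost all $f_n$ vanish, then almost all $f_n$ vanish
identically.
\end{enumerate}

\begin{lem}\label{lem-exp}
At each cusp there are $\mu\in\ZZ$ and holomorphic functions
$a_n=a_n^\ca$ on $T$ such that, with $L=L_\ca$ and for large $y$,
\be\label{Fexp} F_t^\ca(z)=\sum_{n\geq\mu}e^{2\pi i(L-n)\bar z}a_n(t).\ee
If $m=1$ and $F\neq0$, the existence of holomorphic exponents on $T$
need not be assumed.
\end{lem}
\begin{proof}
The function $e^{-2\pi iL\bar z}F^\ca$ is periodic and antiholomorphic.
Its Fourier coefficients are holomorphic in $t$, since locally they are
integrals at a fixed height. For each $t$ they vanish for $n\ll0$ by
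\eqref{gr-cusp}. Now apply (B).

If $m=1$, an exponent $L$ exists on the universal cover of $T$. A deck
transformation changes $L$ by an integer $k$ and preserves $F$. So the
set $\{n:a_n\not\equiv0\}$ is stable under translation by $\pm k$. It is
non-empty and bounded below, hence $k=0$.
\end{proof}

\section{Local lifts}\label{sect-loc}

\subsection{Lifts at a cusp}
We fix a cusp $\ca$, and put $L=L_\ca$, $\Lambda_n=4\pi(n-L)$, and
$a_n=0$ for $n<\mu$. A \emph{lift at $\ca$} is a lift $h$ of $F^\ca$
with $h(z+1)=e^{2\pi iL}h(z)$, defined for all $t\in T$ and for $y$
larger than a locally bounded function of $t$.

Since
$\xi_p\bigl(e^{2\pi i(L-n)z}\phi(y)\bigr)=-y^pe^{2\pi i(L-n)z}\phi'(y)$,
the Fourier expansion of such a lift is
\be\label{hexp} h(z)=\sum_{n\in\ZZ}e^{2\pi i(L-n)z}
\Bigl(b_n+\int_y^1u^{-p}e^{-\Lambda_nu}\,du\;a_n\Bigr), \ee
with holomorphic functions $b_n$ on $T$. For $m=1$ the integral is the
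function $M_p(-\Lambda_n;y)$ of \cite[\S4.3]{Br}. For $n>\|L(t_0)\|$ the
integral defining $E_p(\Lambda_n)$ converges near $t_0$. We consider the
following condition.
\begin{enumerate}
\item[(C)] For all large $n$ the germ of $E_p(\Lambda_n)a_n$ at $t_0$
extends to a holomorphic function on $T$.
\end{enumerate}

\begin{prop}\label{prop-cusp}
{\rm a)} There is a lift at $\ca$ that satisfies \eqref{gr-cusp} for
each $t$ if and only if {\rm(C)} holds.

{\rm b)} For each $\omega$ as in Theorem~\ref{thmC} there is a lift at
$\ca$ that is $\oh(e^{y\omega(y)})$ as $y\to\infty$, $0\leq x\leq1$,
locally uniformly in $t$.
\end{prop}
\begin{proof}
Let $W$ be a relatively compact connected open neighborhood of $t_0$.
Such sets exhaust $T$, and the constants below depend on $W$. Let $C$
bound $|p|$ and $\|L\|$ on $W$. The Fourier integral at a suitable
height $Y\geq1$ gives $\|a_n\|\ll e^{2\pi nY}$ on $W$. For $u\geq1$ we
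have $\|u^{-p}e^{-\Lambda_nu}\|\leq e^{(C+4\pi C-4\pi n)u}$. So there is
$n_1\geq1$ such that on $W$
\be\label{In} I_n(y):=\int_y^\infty u^{-p}e^{-\Lambda_nu}\,du\;a_n
\ll e^{2\pi nY-3\pi ny}\qquad(n\geq n_1,\ y\geq1). \ee
For these $n$ the bracket in \eqref{hexp} is $b_n-I_n(1)+I_n(y)$, and
$I_n(1)=E_p(\Lambda_n)a_n$. We also note that
$\|e^{2\pi i(L-n)z}\|\leq e^{2\pi C|z|+2\pi ny}$.

Suppose that $h$ satisfies \eqref{gr-cusp}, and fix $t\in W$. Then
\[ b_n-I_n(1)+I_n(y)=\int_0^1e^{2\pi i(n-L)z}h(z)\,dx
=\oh\bigl(e^{(A+2\pi C-2\pi n)y}\bigr). \]
Letting $y\to\infty$ we find that $b_n-I_n(1)$ vanishes at $t$ for all
large $n$. By (B) it vanishes on $W$ for all large $n$. So $b_n$ is the
extension required in (C).

Conversely, assume (C). For large $n$ we take for $b_n$ the extension in
(C), and we put $b_n=0$ for the other $n$. This choice does not depend
on $W$. By the identity theorem $b_n=I_n(1)$ on $W$ for all large $n$.
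So all but finitely many terms in \eqref{hexp} are zero or, with
$n\geq1$, are $\oh\bigl(e^{2\pi C|z|}e^{\pi n(2Y-y)}\bigr)$. The
remaining terms have at most exponential growth. Hence the series
converges locally uniformly on $W\times\{y>2Y\}$ and satisfies
\eqref{gr-cusp}. It solves $\xi_ph=F^\ca$ as a distribution, and is a
lift by Weyl's lemma.

For b) we choose $Y_n\geq n$ such that $\omega(y)\geq n^2$ for
$y\geq Y_n$. We put $b_n=0$ for $n\leq0$ and
\[ b_n=\int_1^{Y_n}u^{-p}e^{-\Lambda_nu}\,du\;a_n\qquad(n\geq1). \]
These functions are holomorphic on $T$. On $W$ the bracket in
\eqref{hexp} is $I_n(y)-I_n(Y_n)$ for $n\geq n_1$. The contribution of
$I_n(y)$ has just been estimated. For $n\geq\max(n_1,2Y+1)$ that of
$I_n(Y_n)$ is
\[ \ll e^{2\pi C|z|}\,e^{2\pi n(y-Y_n)}\,e^{-\pi n}. \]
This gives locally uniform convergence. If $y>Y_n$, then
$n\leq\sqrt{\omega(y)}$. So $n(y-Y_n)\leq y\sqrt{\omega(y)}$ for all
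$n\geq1$, and $h\ll\exp\bigl(C'y+2\pi y\sqrt{\omega(y)}\bigr)$ for some
$C'$.
\end{proof}

\subsection{Branching}
The formula
\be\label{Elog} E_p(e^\ell)=e^{(p-1)\ell}
\Bigl(E_p(1)+\int_\ell^0e^{(1-p)s-e^s}\,ds\Bigr) \ee
extends $E_p(w)$ to an entire function of $(p,\ell)$, where
$\ell=\log w$. In particular $E_p(w)$ is holomorphic for $p\in\CC$ and
$w\notin(-\infty,0]$. By the holomorphic functional calculus,
\be\label{halfline}
\text{(C) holds if the eigenvalues of all $L(t)$ avoid some half-line
$[M,\infty)$.} \ee

\begin{lem}\label{lem-log}
Let $m=1$, $n>|L(t_0)|$ and $a_n\not\equiv0$. Suppose that $p$ is not a
constant in $\QQ\smallsetminus\ZZ_{\geq1}$. Then the germ
$E_p(\Lambda_n)a_n$ extends holomorphically to $T$ if and only if $n-L$
has a holomorphic logarithm on $T$.
\end{lem}
\begin{proof}
If there is a logarithm we use \eqref{Elog}. For the converse we note
that for $p\notin\ZZ_{\geq1}$
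\[ E_p(w)=\Gamma(1-p)\,w^{p-1}
-\sum_{j\geq0}\frac{(-w)^j}{j!\,(1-p+j)}. \]
Hence $k$ turns of $w$ around $0$ add $c_k(p)w^{p-1}$ to $E_p(w)$, with
the entire function $c_k(p)=(e^{2\pi ikp}-1)\Gamma(1-p)$. By continuity
this holds for all $p$. For $k\neq0$ the zero set of $c_k$ is
$\frac1k\ZZ\smallsetminus\ZZ_{\geq1}$.

The set $T'=\{t:L(t)\neq n\}$ is connected. Take a loop in $T'$ based at
$t_0$, along which $n-L$ has winding number $k$. If the germ extends to
$T$, then $c_k(p)a_n\equiv0$, so $c_k(p)\equiv0$. The assumption on $p$
forces $k=0$. So $n-L$ has a logarithm on $T'$. If $n-L$ had a zero, a
small circle around it in a suitable complex line would lie in $T'$ and
have positive winding number. Hence $T'=T$.
\end{proof}

\subsection{Lifts near a point of the upper half-plane}
Let $F_t$ have principal part $\sum_{j\geq1}f_j(\bar z-\bar\z)^{-j}$ at
$\z\in\uhp$. The residue of \eqref{K} at $\tau=\bar\z$ is
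\be\label{res} R(t,\z;z)=\frac1{2i}\Bigl(\frac{z-\bar\z}{2i}\Bigr)^{-p}
\sum_{j\geq0}\frac{p(p+1)\cdots(p+j-1)}{j!\,(z-\bar\z)^j}\,f_{j+1}. \ee
Our second condition is empty if $\Sigma=T\times S$.
\begin{enumerate}
\item[(R)] $R(t,\z;\cdot)=0$ for all $t\in T$ and all
$\z\in\Sigma_t\smallsetminus S$.
\end{enumerate}

Near a point $(t_1,\z)\in T\times\uhp$ we work on a \emph{box}
$B\times D$. Here $D$ is a small hyperbolic disk with center $\z$, whose
closure contains no other point of $\Sigma_{t_1}$, and $B$ is a ball
around $t_1$ such that $\Sigma$ does not meet $B\times\partial D$. Then
$D\cap S\subset\{\z\}$. We write $D^*$ for the conjugate of $D$, and put
\be\label{rho} \rho(t,z)=\frac1{2\pi i}\int_{\partial D^*}
K(t,z,\tau)\,d\tau=\sum_{\z'\in\Sigma_t\cap D}R(t,\z';z). \ee
This function is holomorphic on $B\times\uhp$.

\begin{defn}
A lift is \emph{regular} if on some box around each point $(t_1,\z)$ of
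its domain it has the form
\be\label{reg} \varphi(t,z)\log|z-\z|^2+\Psi(t,z,\bar z), \ee
where $\varphi$ is holomorphic on $B\times D$, and $\Psi(t,z,\tau)$ is
holomorphic on the part of $B\times D\times D^*$ where
$(t,\tau)\notin\Sigma^*$.
\end{defn}
Away from $\Sigma$ every lift is regular. The action of $\Gm$ preserves
regularity, since $|\gm z-\gm\z|=|z-\z|\,|cz+d|^{-1}|c\z+d|^{-1}$.

\begin{lem}\label{lem-reg}
Assume {\rm(R)}.
\begin{enumerate}
\item[a)] The difference of two regular lifts extends holomorphically
across $\Sigma$.
\item[b)] On a box around $(t_1,\z)$ there is a regular lift that is
invariant under the stabilizer $\Gm_\z$. Regular lifts satisfy
\eqref{gr-int}.
\item[c)] If $T\times\{\z\}$ is an open subset of $\Sigma$, there is a
$\Gm_\z$-invariant regular lift on a neighborhood of $T\times\{\z\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The difference in a) has the form \eqref{reg} and is holomorphic in $z$.
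So $\varphi/(\tau-\bar\z)+\partial_\tau\Psi$ vanishes for $\tau=\bar z$,
and hence identically. Its residue at $\tau=\bar\z$ is $\varphi$. Thus
$\varphi=0$, and $\Psi$ does not depend on $\tau$. Fixing a suitable
$\tau$ we see that $\Psi$ is holomorphic near each point of $B\times D$.

By (R) the function $K-\rho/(\tau-\bar\z)$ has no residues in $D^*$. So
for fixed $\tau_0\in\partial D^*$
\be\label{prim} \Psi(t,z,\tau)=\int_{\tau_0}^\tau
\Bigl(K(t,z,s)-\frac{\rho(t,z)}{s-\bar\z}\Bigr)\,ds \ee
is single-valued. If $\z\notin S$ then $\rho=0$, so $\Psi$ is
holomorphic for $(t,\tau)\notin\Sigma^*$. For fixed $t$ it has poles in
$\tau$ of order bounded independently of $z$. With $\varphi=\rho$,
formula \eqref{reg} gives a lift that satisfies \eqref{gr-int}. It is
also regular at points with $z\neq\z$, where the logarithm can be
absorbed into $\Psi$. We average it over $\Gm_\z$. By a), all regular
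lifts satisfy \eqref{gr-int}.

In c) we use boxes that meet $\Sigma$ only in $B\times\{\z\}$. Before
averaging we subtract from $\Psi$ the constant term of its Laurent
series at $\tau=\bar\z$. The resulting lifts agree on the overlaps.
\end{proof}

A moving pole depends antiholomorphically on $t$. The next proposition
is in the spirit of Hartogs' theorem \cite{Ha} that the singularities of
a holomorphic function can only move holomorphically. We give a direct
proof.

\begin{prop}\label{prop-R}
If $F$ has a lift $H$ on $T\times\uhp$ that satisfies \eqref{gr-int},
then {\rm(R)} holds.
\end{prop}
\begin{proof}
Take a box around a moving point. Then $D\cap S=\emptyset$, and it
suffices to show that $\rho=0$. By the Weierstrass preparation theorem,
over a dense open subset of $B$ the set $\Sigma\cap(B\times D)$ is
locally a disjoint union of graphs $z=\z(t)$ of antiholomorphic
functions. Since $\rho$ is continuous, we may pass to a smaller box, and
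assume that $\Sigma\cap(B\times D)$ is a single graph.

The function $\z(t)$ is not constant, for otherwise its value would lie
in $S$ by the identity theorem. Let $\bar\partial$ refer to the variable
$t$. It is enough to prove that $\rho$ vanishes for $t$ in some open
set, so we may assume that $\bar\partial\z$ has no zeros.

We define $\Psi$ by \eqref{prim}, with the holomorphic function
$\overline{\z(t)}$ in place of $\bar\z$, and put
\[ U(t,z)=H_t(z)-\Psi(t,z,\bar z)-\rho(t,z)\log|z-\z(t)|^2. \]
For each $t$ this is a meromorphic function of $z\in D$. Since $H$ and
$\Psi$ are holomorphic in $t$, we have
$\bar\partial U=\rho\,(z-\z(t))^{-1}\,\bar\partial\z$. Write
\[ U=\sum_ku_k(t)(z-\z(t))^k,\qquad\rho=\sum_k\rho_k(t)(z-\z(t))^k, \]
with $\rho_k=0$ for $k<0$. The coefficients are Cauchy integrals over a
fixed circle. Differentiation of these integrals gives
\[ \bar\partial u_k=\bigl((k+1)u_{k+1}+\rho_{k+1}\bigr)\bar\partial\z,
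\qquad\bar\partial\rho_k=(k+1)\rho_{k+1}\,\bar\partial\z. \]
By Baire's theorem there is a non-empty open set on which $u_k=0$ for
all $k$ below some bound. On this set the first relation gives, by
induction, $u_k=0$ for all $k\leq-1$. For $k=-1$ it then gives
$\rho_0=0$. The second relation now shows that all $\rho_k$ vanish.
\end{proof}

\section{Holomorphic families of harmonic forms}\label{sect-fam}

\subsection{The bundle of holomorphic forms}
Local lifts differ by holomorphic automorphic forms. Let $\LL$ be the
sheaf on $T\times X$ whose sections are the invariant holomorphic
functions $G(t,z)$ of weight $p$ for which $e^{-2\pi iL_\ca z}G^\ca$ is
holomorphic in $(t,q)$ at $q=0$. For a single type this construction is
standard; see \cite{CF} and \cite[\S4]{MR}.

The sheaf $\LL$ is locally free of rank $m$. At a cusp we have the frame
$\Phi=e^{2\pi iL_\ca z}$. Let $\z\in\uhp$, let $\nu$ be the order of
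$\Gm_\z/\{\pm I\}$, and put $w=(z-\z)/(z-\bar\z)$. Then $w^\nu$ is a
local coordinate on $X$. The function $(z-\bar\z)^{-p}\phi(w)$ is
invariant under $\Gm_\z$ if and only if
$\phi(e^{2\pi i/\nu}w)=Q(t)\phi(w)$, for a certain holomorphic matrix
$Q$ with $Q^\nu=1$. The projections $P_k(t)$ onto the eigenspaces for
$e^{2\pi ik/\nu}$ are polynomials in $Q(t)$. So the sections of $\LL$
are the functions $\Phi\,\psi(t,w^\nu)$ with $\psi$ holomorphic, where
\be\label{frame} \Phi=(z-\bar\z)^{-p}\sum_{k=0}^{\nu-1}w^kP_k(t). \ee
These frames show that $\LL$ is compatible with change of the parameter
space.

We need the following general results. Let $P$ be a connected complex
manifold, $\pi:P\times X\to P$ the projection, and $\EE$ a holomorphic
vector bundle on $P\times X$. The degree of the restriction $\EE_t$ to
$\{t\}\times X$ does not depend on $t$. By Grauert \cite{Gr} the sheaves
$R^i\pi_*\EE$ are coherent, and if $\dim H^i(X,\EE_t)$ is constant then
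$R^i\pi_*\EE$ is a vector bundle with fibers $H^i(X,\EE_t)$. If $P$ is
Stein, coherent sheaves on $P$ have no higher cohomology (Cartan's
Theorem~B, see \cite{GR}), and the Leray sequence gives
\be\label{leray} H^1(P\times X,\EE)=H^0(P,R^1\pi_*\EE). \ee
This group is zero if $H^1(X,\EE_t)=0$ for all $t$.

We fix $o\in X$. To allow poles at $o$ we need a bound for their order
that works for all $t$. We obtain it with the Wronskian, which Mason
\cite{Ma} used to bound orders of vanishing of vector-valued modular
forms.

\begin{lem}\label{lem-van}
If all $v_t$ are irreducible, there is $N\geq0$ with
$H^1(X,\LL_t(No))=0$ for all $t\in T$.
\end{lem}
\begin{proof}
Let $\LL'$ be the line bundle for the family of scalar types
\[ \bigl(m(m+1-p),\ \det v^{-1},\ -\operatorname{tr}L\bigr), \]
and take $N>\max(0,\deg\LL'_t)$. Suppose that $H^1(X,\LL_t(No))\neq0$.
Serre duality gives a non-zero section $G(z)\,dz$ of
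$\LL_t^\vee\otimes K_X(-No)$. Here $G$ is a row vector with
\be\label{dual} G(\gm z)=(cz+d)^{2-p}\,G(z)\,v(\gm)^{-1}, \ee
and near each point of $X$ the differential $G\Phi\,dz$ is holomorphic
on $X$, with a zero of order at least $N$ at $o$. The inverse of
\eqref{frame} has a pole of order at most $\nu-1$, and $d(w^\nu)$ has a
zero of that order. So $G$ is holomorphic on $\uhp$, and vanishes to
order at least $\nu N$ at points over $o$. At a cusp, $G^\ca$ and its
derivatives are power series in $q$ times $e^{-2\pi iL_\ca z}$. If
$\ca=o$, the series for $G^\ca$ is divisible by $q^N$.

The common kernel of the $G(z)$ is a proper invariant subspace of $V$,
hence zero. So the components of $G$ are linearly independent, and the
determinant with rows $G,G',\ldots,G^{(m-1)}$ is non-zero. By the chain
rule it has weight $m(2-p)+m(m-1)$ and multiplier system $\det v^{-1}$.
The local descriptions show that it is a holomorphic section of $\LL'_t$
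with a zero of order at least $N$ at $o$. This contradicts
$N>\deg\LL'_t$.
\end{proof}

\subsection{Normalization}
For $m=1$ we do not assume that $T$ is Stein. Instead we single out one
lift for each $t$. The next lemma provides a substitute for the families
$j_{\ell,a,r}$ with which Bruggeman normalizes his lifts
\cite[\S4.1, \S4.3]{Br}.

The scalar types form a commutative group $\Pt$. The weight, the values
of $v$ on $k$ generators of $\Gm$, and the exponents at the $\kappa$
cusps embed it in $\CC\times(\CC^*)^k\times\CC^\kappa$. The image is
given by holomorphic equations, which come from the relations in $\Gm$,
from $j(-I,z)=1$, and from $e^{2\pi iL_\ca}=v(\pi_\ca)$. So $\Pt$ is a
closed complex Lie subgroup, and its components are Stein manifolds. A
family of scalar types is a holomorphic map from $T$ to a component
$\Pt_0$, and $\LL$ is the pull-back of the corresponding bundle on
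$\Pt_0\times X$.

\begin{lem}\label{lem-norm}
Let $m=1$, and let $\mathfrak d$ be a divisor on $X$ with
$\delta=\deg\LL_t(\mathfrak d)\geq2g-1$. Let $c_0,\ldots,c_\delta$ be
the first Taylor coefficients at $o$ of a local section of
$\LL(\mathfrak d)$, in the frame given by $\Phi$ and a power of the
local coordinate. There are sections $G_0,\ldots,G_\delta$ of
$\LL(\mathfrak d)$ on $T\times X$ such that
\[ G=\sum_{i=0}^\delta c_i(G)\,G_{i,t}\qquad
\text{for all $t\in T$ and }G\in H^0(X,\LL_t(\mathfrak d)). \]
\end{lem}
\begin{proof}
We may take $T=\Pt_0$ and pull back. We have
$H^1(X,\LL_t(\mathfrak d))=0$, so by Riemann--Roch and Grauert's theorem
$\mathcal M=\pi_*\LL(\mathfrak d)$ is a vector bundle with fibers
$H^0(X,\LL_t(\mathfrak d))$. A non-zero section has only $\delta$ zeros,
so $(c_i):\mathcal M\to\OO^{\delta+1}$ is injective on each fiber. Its
cokernel $\mathcal Q$ is a vector bundle, and
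$H^1(\Pt_0,\mathcal Q^\vee\otimes\mathcal M)=0$. Hence the map has a
holomorphic left inverse. The $G_i$ are the images of the standard basis
vectors.
\end{proof}

For large $\mathfrak d$ the lemma also shows that each scalar
meromorphic form is a member of a holomorphic family on a whole
component of $\Pt$. The antiholomorphic involution
$(p,v,L)\mapsto(2-\bar p,\bar v,-\bar L)$ transfers this to
antiholomorphic forms. So every such form lies in a family to which
Theorem~\ref{thmA} applies and in which all parameters of $\Pt$ vary.

\subsection{Gluing}

\begin{thm}\label{thm-main}
Let $F$ be a family of antiholomorphic forms on $T$ with singular set
$\Sigma$. Assume one of the following:
\begin{enumerate}
\item[i)] $m=1$, and $\Gm$ has a cusp or there is $\z\in S$ such that
$T\times\{\z\}$ is open in $\Sigma$;
\item[ii)] $T$ is Stein, all $v_t$ are irreducible, and $\Gm$ has a cusp
or $S\neq\emptyset$.
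\end{enumerate}
Then $F$ has a holomorphic family of harmonic lifts on $T$ if and only
if {\rm(R)} holds and {\rm(C)} holds at each cusp.

If \eqref{gr-cusp} is replaced for the lifts by $\oh(e^{y\omega(y)})$,
with $\omega$ as in Theorem~\ref{thmC}, then {\rm(R)} alone is necessary
and sufficient.
\end{thm}
\begin{proof}
The conditions are necessary by Propositions \ref{prop-cusp} and
\ref{prop-R}. We prove that they suffice.

Let $o$ be a cusp if there is one. Otherwise let $o$ be the image of a
point $\z\in S$, chosen as in i) if we are in that case. We cover
$T\times X$ by open sets $\Omega_i$ carrying invariant lifts $h_i$. For
each cusp $\ca$ we take one neighborhood of $T\times\{\ca\}$, disjoint
from the image of $\Sigma$, with the lift from part a) or part b) of
Proposition~\ref{prop-cusp}. Elsewhere we take the images of small
boxes, with the lifts from Lemma~\ref{lem-reg}\,b). In case i) we
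arrange that only one of these sets, $\Omega_0$, meets $T\times\{o\}$.
If $o$ is not a cusp this is possible by Lemma~\ref{lem-reg}\,c). By
Lemma~\ref{lem-reg}\,a) the differences $h_i-h_j$ form a cocycle with
values in $\LL$.

We put $\EE=\LL(No)$, with $N=2g-1-\deg\LL_t$ in case i), and with $N$
as in Lemma~\ref{lem-van} in case ii). In both cases the cocycle has
values in $\EE$, and $H^1(X,\EE_t)=0$ for all $t$. For an open set
$B\subset T$, call an invariant lift $H$ over $B$ \emph{admissible} if
each $H-h_i$ is a section of $\EE$. Sections of $\EE$ satisfy
\eqref{gr-cusp} and \eqref{gr-int}, and their poles in $\uhp$ lie in
$S$. So we have to find an admissible lift over $T$.

If $B$ is Stein, then \eqref{leray} gives sections $s_i$ of $\EE$ on
$\Omega_i\cap(B\times X)$ with $h_i-h_j=s_i-s_j$. The functions
$h_i-s_i$ glue to an admissible lift over $B$. This finishes case ii).

In case i) we have an admissible lift $H$ over each small ball $B$. With
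Lemma~\ref{lem-norm} for $\mathfrak d=No$ we form the admissible lift
\[ \tilde H=H-\sum_{i=0}^{2g-1}c_i(H-h_0)\,G_i. \]
Two admissible lifts differ by a section of $\EE$, so by that lemma
$\tilde H$ does not depend on $H$. Hence the lifts $\tilde H$ for the
various balls agree on the overlaps, and define an admissible lift over
$T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmC} and \ref{thmD}]
Exponents exist by Lemma~\ref{lem-exp}, and we are in case i). If
$\Sigma=T\times S$, condition (R) is empty. This gives
Theorem~\ref{thmC} and, with Lemma~\ref{lem-log}, Theorem~\ref{thmA}.

In Theorem~\ref{thmD} some $F_{t_1}$ has a pole at a point $\z\notin S$.
Take a box around $(t_1,\z)$. One of the integrals
$\int_{\partial D^*}F_t(\bar\tau)\tau^j\,d\tau$, $j\geq0$, is non-zero
at $t_1$, and hence near $t_1$. So $F_t$ has a moving pole for all $t$
near $t_1$. By \eqref{res}, the residue $R$ at a pole vanishes if and
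only if $p(t)=-k\in\ZZ_{\leq0}$ and $f_1=\cdots=f_{k+1}=0$. Thus (R)
forces $p$ to be constant, and is equivalent to the conditions on the
weight and the Laurent series in the theorem.
\end{proof}

\subsection{Remarks}\label{sect-rem}

\subsubsection{Cocompact groups without poles}
Let $\Gm$ be cocompact and $\Sigma=\emptyset$. On a torsion-free
subgroup of finite index and genus $g'$ the bundle $\LL_t$ has degree
$mp(g'-1)$, so $p$ is a rational constant. For $t\in T$ and $k\geq1$ let
$A=\OO_{T,t}/\mathfrak m_t^k$. Taylor expansion in the parameter turns
$v$ into a multiplier system $v_A$ on $V\otimes A$, and $F$ into an
antiholomorphic form $F_A$ for $v_A$.

\begin{prop}
In this situation let $T$ be Stein. Then $F$ has a holomorphic family of
harmonic lifts without singularities if and only if
\[ \int_{\Gm\backslash\uhp}G(z)F_A(z)\,y^{-p}\,dx\,dy=0 \]
for all such $A$ and all holomorphic $G:\uhp\to(V\otimes A)^*$ that
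satisfy \eqref{dual} for $v_A$.
\end{prop}
\begin{proof}
The family of lifts exists if and only if the class of the cocycle
$h_i-h_j$ in $H^0(T,R^1\pi_*\LL)$ is zero. By coherence and Krull's
intersection theorem, this means that its image in
$(R^1\pi_*\LL)_t\otimes A$ is zero for all $t$ and $k$. The functor
$R^1\pi_*$ is right exact on coherent sheaves, since $X$ is a curve. So
this space is $H^1(X,\LL\otimes A)$, and the image is the obstruction to
lifting the single form $F_A$. By averaging, both the existence of that
lift and the orthogonality relations may be tested on a torsion-free
normal subgroup of finite index. There they are equivalent by Serre
duality.
\end{proof}

If some $v_t$ is unitary and $F_t\neq0$, the condition fails for $k=1$
and $G$ the conjugate transpose of $F_t$. So the assumption
$S\neq\emptyset$ in Theorem~\ref{thmA} is needed.

\subsubsection{Reducible multiplier systems}

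\begin{prop}
The first assertion of Theorem~\ref{thm-main} becomes false if
irreducibility is omitted from {\rm ii)}.
\end{prop}
\begin{proof}
We take $\Gm=\Gm(2)$, $p=0$, $m=2$ and
$T=\{t\in\CC:|\operatorname{Im}t|<1\}$. Let $\lambda$ be the modular
lambda-function and $u=\overline{\lambda(z)}$. Let $\phi_t$ be a column
of two solutions of the hypergeometric equation with parameters
$(a,b,c)=(-t,2i,\frac12)$, with independent initial data at a base point
that do not depend on $t$. Then $Z_t=u^{4i}\phi_t(u)$ is antiholomorphic
on $\uhp$, and $Z_t(\gm z)=v_t(\gm)Z_t(z)$ for a holomorphic family of
representations $v_t$. The local exponents $\alpha$ of $Z_t$ at
$u=0,1,\infty$ are
\[ \{4i,\ \tfrac12+4i\},\qquad\{0,\ \tfrac12+t-2i\},\qquad
\{-t-4i,\ -2i\}. \]
At each cusp the two eigenvalues $e^{-2\pi i\alpha}$ of $v_t(\pi_\ca)$
are distinct for all $t$. We obtain holomorphic $L_\ca$ by letting them
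act as $-\alpha$ on the eigenspaces.

The polynomial ${}_2F_1(-k,2i;\frac12;u)$ has degree $k$; call it
$J_k(u)$. We choose $u_0\neq0,1$ with $J_k(u_0)\neq0$ for all $k\geq1$,
and put
\[ F_t(z)=Z_t(z)\,\overline{\lambda'(z)}\,(u-u_0)^{-1}. \]
This family has its poles in the fixed orbit $S=\lambda^{-1}(\bar u_0)$.
So (R) holds, and (C) holds by \eqref{halfline}.

Suppose that $H$ is a holomorphic family of harmonic lifts. Then
$G_t=\partial_zH_t$ is a family of holomorphic forms of weight $2$ on
$\uhp\smallsetminus S$. It satisfies \eqref{gr-cusp} and \eqref{gr-int},
by the gradient estimate for harmonic functions. By (B) there is a bound
$N$, independent of $t$, for the order of the poles of $G_t$ in $S$ and
of $e^{-2\pi iL_\ca z}G_t^\ca$ at $q=0$.

For $t=k\in\ZZ_{\geq1}$ there is a linear form $l$ with
$lZ_k=u^{4i}J_k(u)$. It is a left eigenvector of all $v_k(\gm)$, and of
the three $L_\ca(k)$ with eigenvalues $-4i$, $0$ and $k+4i$. Since
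$\lambda^{4i}u^{4i}$ is $\Gm$-invariant, $\lambda^{4i}\,lG_k\,dz$ is a
meromorphic differential on $X=\PP^1(\CC)$. Its orders at
$0,1,\infty,\bar u_0$ are at least $-N-1$, $-N-1$, $k-N-1$ and $-N$, and
it has no other poles. So it vanishes if $k>4N+1$. Then $2i\,lH_k$ is a
single-valued antiholomorphic primitive of $lF_k$ on
$\uhp\smallsetminus S$. But $lF_k$ has simple poles in $S$, since
$J_k(u_0)\neq0$. This is a contradiction.
\end{proof}

\section{Lifts of eta-powers}\label{sect-eta}
We prove Theorem~\ref{thmB}. Let $F=\sum_{n\geq\mu}a_n\bar q^{\,n}$ have
weight $2-\ell$, with $a_\mu\neq0$. The family $\bar\eta^{-2r}F$ has
$p(r)=\ell+r$ and $L(r)=r/12$. Its Fourier coefficients are given by
\[ \sum_{n\geq\mu}a_n(r)\,\bar q^{\,n}
=F\cdot\prod_{j\geq1}(1-\bar q^{\,j})^{-2r}. \]
So $a_{\mu+k}(r)$ is a polynomial with leading term $a_\mu(2r)^k/k!$,
and no $a_n(r)$ with $n\geq\mu$ vanishes identically.

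The weight is not constant. By Theorem~\ref{thmA}, a holomorphic family
of lifts on $U$ exists if and only if $12n-r$ has a holomorphic
logarithm on $U$ for all large $n$. This says that $12n\notin U$ and
that no closed curve in $U$ winds around $12n$. By a standard fact of
plane topology, it is equivalent to $12n$ and $\infty$ lying in the same
component of $\PP^1(\CC)\smallsetminus U$. \qed

\medskip
For instance, there is no family of lifts on $\CC$, and none on
$\CC\smallsetminus12\ZZ_{\geq M}$. This remains so if additional poles
in $\uhp$ are allowed, since the obstruction is located at the cusp. By
Theorem~\ref{thmA} there is a family on the universal cover of
$\CC\smallsetminus12\ZZ_{\geq M}$. By Theorem~\ref{thmC} there is an
entire family of lifts with growth $\oh(e^{y\log\log y})$.

\begin{thebibliography}{99}
\bibitem{BK} K.~Bringmann, B.~Kane: \emph{A problem of Petersson about
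weight $0$ meromorphic modular forms;} Res. Math. Sci. 3 (2016);
arXiv:1505.00317.
\bibitem{BO} K.~Bringmann, K.~Ono: \emph{Lifting cusp forms to Maass
forms with an application to partitions;} Proc. Natl. Acad. Sci. USA 104
(2007) 3725--3731.
\bibitem{Br} R.~Bruggeman: \emph{Harmonic lifts of modular forms;}
Ramanujan J. 33 (2014) 55--82. We use the numbering of arXiv:1206.5118.
\bibitem{BCD} R.~Bruggeman, Y.~Choie, N.~Diamantis: \emph{Holomorphic
automorphic forms and cohomology;} Mem. Amer. Math. Soc. 253 (2018),
no.~1212; arXiv:1404.6718.
\bibitem{BF} J.\,H.~Bruinier, J.~Funke: \emph{On two geometric theta
lifts;} Duke Math. J. 125 (2004) 45--90.
\bibitem{CF} L.~Candelori, C.~Franc: \emph{Vector valued modular forms
and the modular orbifold of elliptic curves;} Int. J. Number Theory 13
(2017) 39--63.
\bibitem{Gr} H.~Grauert: \emph{Ein Theorem der analytischen
Garbentheorie und die Modulr\"aume komplexer Strukturen;} Publ. Math.
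IH\'ES 5 (1960) 5--64.
\bibitem{GR} H.~Grauert, R.~Remmert: \emph{Theory of Stein spaces;}
Springer, 1979.
\bibitem{Ha} F.~Hartogs: \emph{\"Uber die aus den singul\"aren Stellen
einer analytischen Funktion mehrerer Ver\"anderlichen bestehenden
Gebilde;} Acta Math. 32 (1909) 57--79.
\bibitem{Ma} G.~Mason: \emph{Vector-valued modular forms and linear
differential operators;} Int. J. Number Theory 3 (2007) 377--390.
\bibitem{MR} M.\,H.~Mertens, M.~Raum: \emph{Modular forms of virtually
real-arithmetic type I: Mixed mock modular forms yield vector-valued
modular forms;} arXiv:1712.03004.
\end{thebibliography}

\end{document}
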